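\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\abs}[1]{{\lvert #1\rvert}}
\newcommand{\norm}[1]{{\lVert #1\rVert}}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\vol}{vol}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Integrable Cocycles Between Nilpotent Groups]{A Short Proof of the Differentiability of Integrable Cocycles Between Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
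We give a short proof of Cantrell's theorem that the two cocycles of an ergodic integrable measure equivalence between finitely generated nilpotent groups converge, after rescaling, to mutually inverse isomorphisms of the associated Carnot groups. The limits are obtained from Birkhoff's theorem by cutting a long product into blocks. They are shown to be inverse by computing the measure of one subset of the coupling in two ways.
\end{abstract}

\maketitle

\section{Introduction}

The large scale geometry of a finitely generated nilpotent group $\Gamma$ is modeled on a Carnot group $G_\infty$. Pansu showed in \cite{Pan83} that $G_\infty$ is the asymptotic cone of $\Gamma$, and in \cite{Pan89} that bi-Lipschitz maps between Carnot groups can be differentiated. Together these results give the following.

\begin{theorem}[Pansu]\label{t:Pansu}
If two finitely generated nilpotent groups are quasi-isometric, then their Carnot groups are isomorphic.
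\end{theorem}

Measure equivalence does not distinguish between infinite amenable groups \cite{OW}. The situation changes if one asks, with Bader, Furman and Sauer \cite{BFS}, that the cocycles of the equivalence be integrable. Bowen proved that such an integrable measure equivalence (IME) preserves growth \cite[Appendix]{Austin}, and Austin extended Pansu's rigidity to this setting.

\begin{theorem}[Austin \cite{Austin}]\label{t:Austin}
If two finitely generated nilpotent groups are IME, then their asymptotic cones are bi-Lipschitz.
\end{theorem}

An IME between $\Gamma$ and $\Lambda$ comes with cocycles $\alpha:\Gamma\times X\to\Lambda$ and $\beta:\Lambda\times Y\to\Gamma$ over probability spaces $(X,\mu)$ and $(Y,\nu)$. Let $G_\infty$ and $H_\infty$ be the Carnot groups of $\Gamma$ and $\Lambda$, and let $\scl_n$ denote the map from either group to its Carnot group at scale $1/n$ (see \S\ref{s:background}). Choose a Borel map $j_n:G_\infty\to\Gamma$ so that $\scl_n j_n(g)$ is a point of $\scl_n\Gamma$ nearest to $g$, and put
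\[
\kappa_{x,n}(g)=\scl_n\alpha(j_n(g),x).
\]
Austin asked whether these random maps converge to an isomorphism \cite[Question 5.2]{Austin}. Cantrell \cite{Cantrell} showed that they do. Our purpose is to give a short proof of his two theorems.

\begin{mthm}[Cantrell]\label{t:A}
Given an ergodic integrable coupling of finitely generated nilpotent groups $\Gamma$ and $\Lambda$, there is a bi-Lipschitz group isomorphism $\Phi:G_\infty\to H_\infty$ such that, for every bounded $K\subset G_\infty$ and every $\epsilon>0$,
\[
\sup_{g\in K}\ \mu\{x: d_\infty(\kappa_{x,n}(g),\Phi(g))>\epsilon\}\longrightarrow 0 .
\]
\end{mthm}

This is a consequence of the main theorem.

\begin{mthm}[Cantrell]\label{t:B}
Let $\alpha$ and $\beta$ be the cocycles of an ergodic integrable coupling of finitely generated nilpotent groups $\Gamma$ and $\Lambda$. There is a bi-Lipschitz group isomorphism $\Phi:G_\infty\to H_\infty$ such that, for all $g\in G_\infty$, $h\in H_\infty$ and all sequences $\gamma_n\in\Gamma$, $\lambda_n\in\Lambda$,
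\begin{align*}
\scl_n\gamma_n\to g\quad&\Longrightarrow\quad \scl_n\alpha(\gamma_n,\cdot)\to\Phi(g)\ \text{ in measure},\\
\scl_n\lambda_n\to h\quad&\Longrightarrow\quad \scl_n\beta(\lambda_n,\cdot)\to\Phi^{-1}(h)\ \text{ in measure}.
\end{align*}
\end{mthm}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Ergodicity is also a standing assumption in \cite[\S2.1]{Cantrell}. It is needed, since a disjoint union of two couplings can have two different limits. The groups may have torsion. For virtually nilpotent groups see Remark \ref{r:virtual}.
\item Theorem \ref{t:B} implies Theorem \ref{t:Austin}. It also implies Theorem \ref{t:Pansu}, because quasi-isometric amenable groups are IME \cite{Shalom}. Delabie, Llosa Isenrich and Tessera \cite{DLT} have extended it to locally compact groups and used it to obstruct $L^p$ measure equivalence. They also proved the converse of Theorem \ref{t:Austin}.
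\end{enumerate}
\end{remarks}

We keep Cantrell's plan, which has its roots in \cite{Austin} and \cite{CF}. One treats powers of a single element, passes to products by the cocycle identity, uses integrability to see that the choice of $\gamma_n$ is irrelevant, and finally inverts $\Phi$. The simplification lies in the first and last steps.

For powers, \cite{Cantrell} estimates the commutator coordinates one at a time, by an induction that starts from a subadditive estimate of Austin and analyzes the terms of the Baker--Campbell--Hausdorff series. We use instead a deterministic observation, Lemma \ref{l:blocks}. Cut the product into $k$ blocks of equal length. After rescaling, each block is within $O(k^{-2})$ of $v/k$, where $v$ is the abelianized drift, so the product is within $O(1/k)$ of $v$. This is a discrete form of the familiar principle that a horizontal path is determined by its abelianization, which underlies \cite{Pan83} and \cite{Bre}. See \cite{MacLean} for a recent treatment of paths in graded groups by iterated integrals.

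To invert $\Phi$, \cite{Cantrell} evaluates $\beta$ at the random element $\alpha(\gamma_n,x)$, with the help of a Poincar\'e recurrence lemma. Random arguments are delicate, as Austin points out in \cite[\S4]{Austin}, where he uses Bowen's theorem to handle them. We avoid them. Each point of the coupling has a $\Gamma$-coordinate and a $\Lambda$-coordinate. We measure the set where the rescaled coordinates lie in two given balls, summing first over $\Gamma$ and then over $\Lambda$. This volume comparison is in the spirit of Bowen's and Austin's arguments. It gives at once the equality of the growth degrees and the inverse of $\Phi$.

The only ergodic theorem used is Birkhoff's. From nilpotent geometry we need the classical results of Mal'cev, Chow and Guivarc'h recalled in Section \ref{s:background}, and neither of Pansu's theorems. Section \ref{s:iterates} deals with powers, Section \ref{s:arbitrary} constructs $\Phi$, and Section \ref{s:main} inverts it and deduces Theorem \ref{t:A}.

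\section{Background and Notation}\label{s:background}

We write $\abs{\cdot}$ for word length with respect to fixed finite generating sets of $\Gamma$ and $\Lambda$. The letter $C$ denotes constants that depend only on the groups, the metrics and the cocycles.

\subsection{Integrable Measure Equivalence}

A \textbf{coupling} of $\Gamma$ and $\Lambda$ is a nonzero measure space $(\Omega,m)$ with commuting measure preserving actions of the two groups, together with fundamental domains of finite measure, $Y$ for $\Gamma$ and $X$ for $\Lambda$. It is \textbf{ergodic} if $\Gamma\times\Lambda$ acts ergodically. Define coordinates $p:\Omega\to\Gamma$ and $q:\Omega\to\Lambda$ by
\[
p(\omega)\omega\in Y,\qquad q(\omega)\omega\in X.
\]
Thus $\{p=\gamma\}=\gamma^{-1}Y$ and $\{q=\lambda\}=\lambda^{-1}X$. The cocycles of the coupling are
\[
\alpha(\gamma,x)=q(\gamma x)\quad(x\in X),\qquad \beta(\lambda,y)=p(\lambda y)\quad(y\in Y).
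\]
The formula $\gamma\cdot x=\alpha(\gamma,x)\gamma x$ defines an action of $\Gamma$ on $X$ that preserves $\mu=m|_X/m(X)$, and is ergodic if the coupling is. One has
\begin{equation}\label{e:cocycle}
\alpha(\gamma\gamma',x)=\alpha(\gamma,\gamma'\cdot x)\,\alpha(\gamma',x).
\end{equation}
The cocycle $\alpha$ is \textbf{integrable} if $\abs{\alpha(\gamma,\cdot)}\in L^1(\mu)$ for every $\gamma$. In that case, writing $\gamma$ as a product of generators and applying \eqref{e:cocycle} gives
\begin{equation}\label{e:L1}
\int_X\abs{\alpha(\gamma,x)}\,d\mu(x)\le C\abs{\gamma}.
\end{equation}
All of this applies equally to $\beta$ and $\nu=m|_Y/m(Y)$. The coupling is \textbf{integrable} if both cocycles are.

\subsection{The Associated Carnot Group}

The torsion subgroup of $\Gamma$ is finite, and the quotient by it is a cocompact lattice in a simply connected nilpotent Lie group $G$ \cite{Malcev}. We identify $G$ with its Lie algebra $\mfg$ through the exponential map, and write $\log\gamma\in\mfg$ for the image of $\gamma\in\Gamma$. Choose a decomposition $\mfg=V_1\oplus\dots\oplus V_r$ in which $V_i\oplus\dots\oplus V_r$ is the $i$th term of the lower central series. Let $\delta_t$ be the linear map that multiplies $V_i$ by $t^i$, and set
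\[
\scl_n\gamma=\delta_{1/n}\log\gamma,\qquad D_\Gamma=\sum_i i\dim V_i .
\]

The map $\scl_n$ is a homomorphism from $\Gamma$ to $\mfg$ equipped with the group law $a\star_n b=\delta_{1/n}(\delta_na\cdot\delta_nb)$. This law is the Baker--Campbell--Hausdorff polynomial of the bracket $\delta_{1/n}[\delta_na,\delta_nb]$. For $a\in V_i$ and $b\in V_j$, that bracket converges to the $V_{i+j}$-component of $[a,b]$. Hence
\begin{equation}\label{e:laws}
a\star_n b\longrightarrow a\star b\qquad\text{uniformly on bounded sets},
\end{equation}
where $\star$ is the polynomial group law of the limiting graded bracket. The \textbf{Carnot group} of $\Gamma$ is $G_\infty=(\mfg,\star)$. Its identity is $0$, inversion is $g\mapsto -g$, lines through $0$ are one-parameter subgroups, and each $\delta_t$ is an automorphism. As in \cite{Cantrell}, convergence of $(n,\gamma_n)$ to $g$ in the asymptotic cone means $\scl_n\gamma_n\to g$.

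Fix any Carnot--Carath\'eodory metric $d_\infty$ on $G_\infty$, and put $\norm{g}=d_\infty(0,g)$. This metric is left invariant and proper, and it induces the usual topology. It satisfies $\norm{g\star g'}\le\norm g+\norm{g'}$ and $\norm{\delta_tg}=t\norm g$. We use the same notation for $\Lambda$ and $H_\infty$.

\subsection{Four Standard Facts}\label{ss:facts}

The following hold in both groups.

\smallskip
\noindent\textbf{(F1) Products.} \emph{If $\scl_n\gamma_n\to g$ and $\scl_n\gamma_n'\to g'$, then $\scl_n(\gamma_n\gamma_n')\to g\star g'$ and $\scl_n(\gamma_n^{-1})\to g^{-1}$.}

This is immediate from \eqref{e:laws}, and it holds equally along subsequences. By passing to almost everywhere convergent subsequences, we may therefore also apply it to measurable functions that converge in measure.

\smallskip
\noindent\textbf{(F2) Lengths.} \emph{For all $\gamma$ and $n$,}
\[
\norm{\scl_n\gamma}\le C\abs\gamma/n\qquad\text{and}\qquad \abs\gamma/n\le C\norm{\scl_n\gamma}+C/n .
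\]

For $n=1$ this is Guivarc'h's comparison of word length with a homogeneous quasi-norm (\cite{Gui}; see also \cite{Bre}). The general case follows on dividing by $n$.

\smallskip
\noindent\textbf{(F3) Generators.} \emph{Let $\ab(\gamma)$ be the $V_1$-component of $\log\gamma$. Then $\ab:\Gamma\to V_1$ is a homomorphism, and $\scl_n(\gamma^{\lfloor tn\rfloor})\to t\ab(\gamma)$ for $t\ge0$. Every element of $G_\infty$ is a finite product of elements $t\ab(\gamma)$ with $t\ge 0$ and $\gamma\in\Gamma$.}

The limit follows from $\log\gamma^N=N\log\gamma$. By cocompactness $\ab(\Gamma)$ spans $V_1$, so it generates the Lie algebra of $G_\infty$. The last assertion is then Chow's theorem \cite{Chow}: a connected Lie group is generated by any family of one-parameter subgroups whose tangent vectors generate its Lie algebra.

\smallskip
\noindent\textbf{(F4) Lattice points.} \emph{Every $g\in G_\infty$ is the limit of a sequence $\scl_n\gamma_n$. If $U\subset G_\infty$ is nonempty, open and bounded, then $\#\{\gamma:\scl_n\gamma\in U\}$ lies between two positive constant multiples of $n^{D_\Gamma}$ for all large $n$.}

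Indeed, let $P\ni 0$ be a bounded Borel fundamental domain for the lattice in $G$. Lebesgue measure is a Haar measure, so the tiles $\delta_{1/n}(\gamma P)\ni\scl_n\gamma$ partition $\mfg$ into sets of volume $n^{-D_\Gamma}\vol(P)$. Each tile comes from the same finite number of elements $\gamma$. A tile containing $z$ lies in $z\star_n\delta_{1/n}(P^{-1}P)$. By \eqref{e:laws}, the diameters of the tiles that meet a fixed bounded set therefore tend to $0$ uniformly. Both statements follow.

\section{Behavior Along Iterates}\label{s:iterates}

In this section and the next, $\alpha:\Gamma\times X\to\Lambda$ can be any integrable cocycle over an ergodic probability preserving action of $\Gamma$ on $(X,\mu)$. Here we prove the following.

\begin{proposition}\label{p:iterates}
For each $\gamma\in\Gamma$ there is an integrable function $v_\gamma$ from $X$ to the first layer of $H_\infty$, with $\int v_\gamma\,d\mu=\int\ab\alpha(\gamma,\cdot)\,d\mu$, such that for every $t\ge0$
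\[
\scl_n\alpha(\gamma^{\lfloor tn\rfloor},x)\longrightarrow t\,v_\gamma(x)\qquad\text{for a.e. }x.
\]
\end{proposition}

The main point involves no probability.

\begin{lemma}\label{l:blocks}
Suppose that $\lambda_1,\lambda_2,\ldots\in\Lambda$ satisfy
\[
\frac1n\sum_{i=1}^n\ab(\lambda_i)\to v\qquad\text{and}\qquad\frac1n\sum_{i=1}^n\abs{\lambda_i}\to M<\infty .
\]
Then $\scl_n(\lambda_n\cdots\lambda_1)\to v$.
\end{lemma}

\begin{proof}
The sequence $\scl_n(\lambda_n\cdots\lambda_1)$ is bounded by (F2). Let $h$ be its limit along some subsequence. We must show that $h=v$.

Fix $k\ge 1$ and write $\lambda_n\cdots\lambda_1=b_{n,k}\cdots b_{n,1}$, where the block $b_{n,j}$ consists of the factors $\lambda_i$ with $(j-1)n/k<i\le jn/k$. Taking differences of partial sums in the hypotheses, we get
\[
\ab(b_{n,j})/n\to v/k,\qquad \limsup_{n}\abs{b_{n,j}}/n\le M/k .
\]
By (F2) we can pass to a further subsequence along which $\scl_nb_{n,j}\to h_j$ for each $j$. The first layer component of $h_j$ is $v/k$. With $R=\max(CM,\norm v)$, which does not depend on $k$, (F1) and (F2) give
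\[
h=h_k\star\dots\star h_1,\qquad \norm{h_j}\le R/k,\qquad \norm{v/k}\le R/k .
\]

Let $B$ be the compact ball $\{\norm{\cdot}\le R\}$. In the rest of the proof, $O(\cdot)$ refers to a Euclidean norm, with constants independent of $j$ and $k$. Since $\delta_kh_j\in B$, the component of $h_j$ in the $i$th layer is $O(k^{-i})$. Hence
\[
h_j-v/k=O(k^{-2}).
\]
Now replace the factors $h_j$ of $h$ by $v/k$, one at a time. Each replacement turns a product $a\star h_j\star b$ into $a\star(v/k)\star b$, where $a,b\in B$ by the triangle inequality. The map $(a,u,b)\mapsto a\star u\star b$ is polynomial, hence Lipschitz on $B^3$ for the Euclidean norm. So each replacement changes the product by $O(k^{-2})$. After $k$ replacements the product is $(v/k)\star\dots\star(v/k)=v$. Thus $h-v=O(1/k)$, and $k$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:iterates}]
By \eqref{e:cocycle}, $\alpha(\gamma^n,x)=\lambda_n\cdots\lambda_1$ with $\lambda_i=\alpha(\gamma,\gamma^{i-1}\cdot x)$. Apply Birkhoff's theorem for the transformation $x\mapsto\gamma\cdot x$ to the integrable functions $\ab\alpha(\gamma,\cdot)$ and $\abs{\alpha(\gamma,\cdot)}$. It shows that the hypotheses of Lemma \ref{l:blocks} hold for a.e.\ $x$, with a limit $v=v_\gamma(x)$ that has the stated integral. This settles the case $t=1$. For $t>0$ use $\scl_n=\delta_{N/n}\circ\scl_N$ with $N=\lfloor tn\rfloor$. The case $t=0$ is trivial.
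\end{proof}

\section{Behavior Along Arbitrary Sequences and Construction of $\Phi$}\label{s:arbitrary}

We now prove the part of Theorem \ref{t:B} that concerns a single cocycle.

\begin{theorem}\label{t:one}
There is a Lipschitz homomorphism $\Phi:G_\infty\to H_\infty$ such that $\scl_n\alpha(\gamma_n,\cdot)\to\Phi(g)$ in measure whenever $\scl_n\gamma_n\to g$. It is determined by
\begin{equation}\label{e:formula}
\Phi(t\ab(\gamma))=t\int_X\ab\alpha(\gamma,x)\,d\mu(x)\qquad(t\ge0,\ \gamma\in\Gamma).
\end{equation}
\end{theorem}

The conclusion then also holds along subsequences, because the missing terms can be filled in by (F4).

The next lemma reduces the theorem to finding one suitable sequence for each $g$. Its proof combines Cantrell's comparison of two sequences \cite[\S5]{Cantrell} with Austin's argument for the constancy of limits along powers \cite[\S3]{Austin}.

\begin{lemma}\label{l:stable}
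Suppose that $\scl_n\gamma_n\to g$, and that $\scl_n\alpha(\gamma_n,\cdot)$ converges in measure to a function $h:X\to H_\infty$. Then $\scl_n\alpha(\sigma_n,\cdot)\to h$ in measure for every sequence with $\scl_n\sigma_n\to g$. Moreover $h$ is a.e.\ constant, and $\norm h\le C\norm g$.
\end{lemma}

\begin{proof}
By \eqref{e:L1} and (F2), for all $\gamma$ and $n$,
\begin{equation}\label{e:scaledL1}
\int_X\norm{\scl_n\alpha(\gamma,x)}\,d\mu(x)\le C\norm{\scl_n\gamma}+C/n .
\end{equation}
Put $\tau_n=\sigma_n\gamma_n^{-1}$. Then $\scl_n\tau_n\to0$ by (F1). Since $\gamma_n$ preserves $\mu$, \eqref{e:scaledL1} shows that $\scl_n\alpha(\tau_n,\gamma_n\cdot x)\to0$ in measure. The first claim now follows from (F1) and
\[
\alpha(\sigma_n,x)=\alpha(\tau_n,\gamma_n\cdot x)\,\alpha(\gamma_n,x).
\]

Fix $s\in\Gamma$ and apply this claim to $\sigma_n=\gamma_ns$. After rescaling, the left side of
\[
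\alpha(\gamma_ns,x)=\alpha(\gamma_n,s\cdot x)\,\alpha(s,x)
\]
tends in measure to $h(x)$, and the right side tends to $h(s\cdot x)$. So $h$ is $\Gamma$-invariant, and it is constant by ergodicity. The bound on $\norm h$ follows from \eqref{e:scaledL1} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
Call $g\in G_\infty$ \emph{good} if it satisfies the hypothesis of Lemma \ref{l:stable} for some sequence $\gamma_n$, and let $\Phi(g)$ be the constant limit. By the lemma, every sequence converging to a good $g$ has this same limit.

By Proposition \ref{p:iterates} and (F3), each $t\ab(\gamma)$ is good. The constant limit $tv_\gamma$ equals its own integral, which gives \eqref{e:formula}.

Let $g$ and $g'$ be good, with sequences $\gamma_n$ and $\gamma_n'$. Since $\gamma_n'$ preserves $\mu$ and $\Phi(g)$ is a constant, $\scl_n\alpha(\gamma_n,\gamma_n'\cdot x)\to\Phi(g)$ in measure. By \eqref{e:cocycle} and (F1),
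\[
\scl_n(\gamma_n\gamma_n')\to g\star g',\qquad \scl_n\alpha(\gamma_n\gamma_n',\cdot)\to\Phi(g)\star\Phi(g')\ \text{ in measure}.
\]
So $g\star g'$ is good, and $\Phi(g\star g')=\Phi(g)\star\Phi(g')$. By (F3), every element is good and $\Phi$ is a homomorphism determined by \eqref{e:formula}. It is Lipschitz because $\norm{\Phi(g)}\le C\norm g$ and both metrics are left invariant.
\end{proof}

\section{Proof of the Main Theorem}\label{s:main}

\subsection{$\Phi$ is a bi-Lipschitz isomorphism}

Return to an ergodic integrable coupling $(\Omega,m)$. Applying Theorem \ref{t:one} to $\alpha$ and to $\beta$ gives Lipschitz homomorphisms $\Phi:G_\infty\to H_\infty$ and $\Psi:H_\infty\to G_\infty$. Theorem \ref{t:B} therefore follows from the next statement.

\begin{proposition}\label{p:inverse}
The maps $\Phi$ and $\Psi$ are inverse to each other.
\end{proposition}

Consider the rescaled coordinates $p_n=\scl_n\circ\,p$ and $q_n=\scl_n\circ\,q$ on $\Omega$. We first show that $q_n$ is close to $\Phi(p_n)^{-1}$ on most of any region where $p_n$ is bounded. For a subset $A$ of a group, $A^{-1}$ denotes the set of inverses of its elements.

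\begin{lemma}\label{l:graph}
Let $U\subset G_\infty$ be an open ball, and let $W\subset H_\infty$ be an open set containing $\Phi(\overline U)^{-1}$. Then
\[
m\{p_n\in U,\ q_n\notin W\}=o(n^{D_\Gamma}).
\]
The symmetric statement holds for $\Psi$, with $p_n$ and $q_n$ exchanged and with $D_\Lambda$ in place of $D_\Gamma$.
\end{lemma}

\begin{proof}
The set $\{p_n\in U\}$ is the disjoint union of the sets $\gamma^{-1}Y$ with $\scl_n\gamma\in U$. By (F4) there are $O(n^{D_\Gamma})$ of them. So it is enough to show that
\[
m\{y\in Y: q_n(\gamma^{-1}y)\notin W\}\longrightarrow0
\]
uniformly over these $\gamma$. If this fails, then along a subsequence there are $\gamma_n$ for which the measure is bounded away from $0$ and $\scl_n\gamma_n\to g\in\overline U$.

Partition $Y$ into the countably many sets $Y_\lambda=Y\cap\lambda^{-1}X$. The map $y\mapsto\lambda y$ preserves $m$ and sends $Y_\lambda$ into $X$. Since the two actions commute,
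\[
q(\gamma_n^{-1}y)=\alpha(\gamma_n^{-1},\lambda y)\,\lambda\qquad(y\in Y_\lambda).
\]
By Theorem \ref{t:one} and (F1), $q_n(\gamma_n^{-1}y)\to\Phi(g)^{-1}$ in measure on each $Y_\lambda$. As $m(Y)<\infty$, the same is true on $Y$. This is a contradiction, because $W$ is a neighborhood of $\Phi(g)^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:inverse}]
Fix $g\in G_\infty$. Let $W$ be any open ball about $h=\Phi(g)^{-1}$, and let $U$ be an open ball about $g$ small enough that $\Phi(\overline U)^{-1}\subset W$. Put
\[
E_n=\{p_n\in U,\ q_n\in W\}\subset\Omega .
\]
We have $m\{p_n\in U\}=m(Y)\cdot\#\{\gamma:\scl_n\gamma\in U\}$. So by (F4) and Lemma \ref{l:graph} there is $c>0$, depending on $U$, such that
\begin{equation}\label{e:lower}
m(E_n)\ge c\,n^{D_\Gamma}\qquad\text{for all large }n.
\end{equation}
On the other hand,
\[
m(E_n)\le m\{q_n\in W\}=m(X)\cdot\#\{\lambda:\scl_n\lambda\in W\}=O(n^{D_\Lambda}).
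\]
Thus $D_\Gamma\le D_\Lambda$, and by symmetry $D_\Gamma=D_\Lambda$.

Suppose now that the point $\Psi(\Phi(g))=\Psi(h)^{-1}$ is different from $g$. Choose an open neighborhood $U'$ of this point whose closure does not contain $g$. In the construction above, take $W$ so small that $\Psi(\overline W)^{-1}\subset U'$, and then take $U$ disjoint from $U'$. The symmetric form of Lemma \ref{l:graph} gives
\[
m(E_n)\le m\{q_n\in W,\ p_n\notin U'\}=o(n^{D_\Lambda})=o(n^{D_\Gamma}),
\]
which contradicts \eqref{e:lower}. Hence $\Psi\circ\Phi$ is the identity, and by symmetry so is $\Phi\circ\Psi$.
\end{proof}

This completes the proof of Theorem \ref{t:B}.

\subsection{Deduction of Theorem \ref{t:A}}

\begin{proof}
Take $\Phi$ from Theorem \ref{t:B}. If the conclusion fails for some $K$ and $\epsilon$, then along a subsequence there are points $g_n\in K$, converging to some $g$, for which
\[
\mu\{x:d_\infty(\kappa_{x,n}(g_n),\Phi(g_n))>\epsilon\}
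\]
is bounded away from $0$. By (F4) and the choice of $j_n$, we have $\scl_nj_n(g_n)\to g$. So $\kappa_{x,n}(g_n)\to\Phi(g)$ in measure by Theorem \ref{t:one}. Since also $\Phi(g_n)\to\Phi(g)$, we have a contradiction.
\end{proof}

By Fubini's theorem it follows that, for bounded measurable $K$, the Haar measure of $\{g\in K:d_\infty(\kappa_{x,n}(g),\Phi(g))>\epsilon\}$ tends to $0$ in probability.

We end with two comments on the scope of the theorems. Neither is used above. First, the supremum in Theorem \ref{t:A} cannot be moved inside the probability. Austin discusses defects of this kind in \cite[\S4]{Austin}.

\begin{example}
Let $\Gamma=\Lambda=\bbZ^2$. Let $Z$ be a Bernoulli shift of $\Gamma$ whose coordinate function $f:Z\to\bbZ^2$ exceeds $t$ in length with probability comparable to $t^{-3/2}$ for large $t$. On $\Omega=Z\times\bbZ^2$ put $\gamma(z,w)=(\gamma z,w-\gamma)$ and $\lambda(z,w)=(z,w+\lambda)$. Take $Y=Z\times\{0\}$, and let $X$ be the graph of $f$. Then
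\[
\beta(\lambda,y)=\lambda,\qquad \alpha(\gamma,z)=\gamma+f(\gamma z)-f(z).
\]
The coupling is ergodic and integrable, and $\Phi$ is the identity. Nevertheless, by independence, $\max_{\abs\gamma\le n}\abs{\alpha(\gamma,z)}/n\to\infty$ in probability.
\end{example}

\begin{remark}\label{r:virtual}
Suppose that $\Gamma$ and $\Lambda$ are only virtually nilpotent, with nilpotent subgroups $\Gamma'$ and $\Lambda'$ of finite index. Fix coset representatives, including the identity, so that $\Gamma=\bigsqcup\tau\Gamma'$ and $\Lambda=\bigsqcup\theta\Lambda'$. Extend the scaling maps by $\scl_n(\tau\gamma')=\scl_n\gamma'$ and $\scl_n(\theta\lambda')=\scl_n\lambda'$.

With the fundamental domains $\bigsqcup\tau^{-1}Y$ and $\bigsqcup\theta^{-1}X$, the space $\Omega$ is an integrable coupling of $\Gamma'$ and $\Lambda'$. It has finitely many ergodic components, and Theorem \ref{t:B} applies to each of them. If $\alpha'$ is its $\Lambda'$-valued cocycle and $x\in X$, then
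\[
\alpha(\tau\gamma',x)=\alpha(\tau,\gamma'\cdot x)\,\theta\,\alpha'(\gamma',x)
\]
for some representative $\theta$. The length of $\alpha(\tau,\gamma'\cdot x)\theta$ is bounded in $L^1$, uniformly in $\gamma'$, so this factor disappears under rescaling. Hence $\scl_n\gamma_n\to g$ implies $\scl_n\alpha(\gamma_n,x)\to\Phi_x(g)$ in measure, where $\Phi_x$ is the isomorphism attached to the component of $x$. The same holds for $\beta$.

The dependence on the component cannot be removed. Let $\Omega=\Lambda$ be the infinite dihedral group, let $\Gamma=\langle t\rangle$ be its translation subgroup acting on the left, and let $\Lambda$ act on the right. If $Y$ consists of the identity and a reflection, then $\beta(t^n,y)$ is $t^n$ at one point of $Y$ and $t^{-n}$ at the other.
\end{remark}

\end{document}
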